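\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sym}{\mathfrak S}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma*}{Lemma}

\begin{document}

\title{Symplectic domination by surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note gives a simpler proof of the following result of Fine and Panov
\cite{fine-panov}.

\begin{theorem}\label{domination}
Every closed oriented manifold $M$ of even dimension receives a map of
positive degree from a closed symplectic manifold $S$ with $\dim S=\dim M$.
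\end{theorem}

The original proof rests on two deep theorems, Ontaneda's Riemannian
hyperbolisation \cite{ontaneda} and Donaldson's construction of symplectic
hypersurfaces \cite{donaldson}, which it links by Reznikov's twistor spaces
\cite{reznikov}. We use none of these. Instead we show that $M$ is dominated
by a surface bundle. By induction on dimension the base can be taken to be
symplectic, and then the total space is symplectic too. The only tools are
those of textbook topology, including three theorems from the 1950s.
\begin{itemize}
\item (Dold--Thom, see \cite[\S4.K]{hatcher}.) Let $X$ be a connected based
simplicial complex and $\SP^\infty X$ the union of its symmetric powers. There
are natural isomorphisms $\pi_i(\SP^\infty X)\cong H_i(X,\Z)$ for $i\geq1$,
under which the inclusion of $X$ induces the Hurewicz map.
\item (Serre, see \cite[Theorem~8.6]{fht}.) A map of simply connected spaces
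which is an isomorphism on rational homology is an isomorphism on
$\pi_*\otimes\Q$.
\item (Thom \cite{thom}.) Every integral homology class of a finite complex
has a positive multiple which is represented by a map from a closed oriented
smooth manifold.
\end{itemize}

The surface bundle is built in two steps, Theorems~\ref{cover}
and~\ref{braid}. The first replaces $M$ by a branched cover of a sphere. By a
\emph{framed link} we mean a closed submanifold $C\subset S^m$ of
codimension~2 with a product neighbourhood $C\times\CC$. By a \emph{cover
branched along $C$} we mean a smooth map $p\colon N\to S^m$ from a closed
manifold which is a covering over $S^m\setminus C$ and has the form
$(c,z)\mapsto(c,z)$ or $(c,z)\mapsto(c,z^2)$ on each component of
$p^{-1}(C\times\CC)$. We orient $N$ using $p$.

\begin{theorem}\label{cover}
Let $M$ be a closed connected oriented manifold of dimension $m\geq3$. There
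is a cover $N\to S^m$ branched along a framed link, and a map
$h\colon N\to M$ of positive degree.
\end{theorem}

Alexander \cite{alexander1} showed that $M$ is itself a branched cover of
$S^m$, but with a singular branch locus. To get a smooth one we attach a disc
to a space carrying a covering and apply transversality, a method which goes
back to Brand \cite{brand} and Hilden--Little \cite{hilden-little}. The choice
of space is suggested by the Barratt--Priddy--Quillen theorem
\cite{barratt-priddy}.

\begin{proof}
Fix $o\in M$ and let $\mu\in H^m(M,\Q)$ take the value $1$ on $[M]$. On the
symmetric power $P=M^d/\Sym_d$ there is a unique class $u\in H^m(P,\Q)$ whose
pull-back to $M^d$ is $\mu_1+\dots+\mu_d$, with $\mu_i$ the copy of $\mu$ on
the $i$th factor. For some $d\geq2$ there is a map $\phi\colon S^m\to P$ with
$\langle u,\phi_*[S^m]\rangle=1$. Indeed, a based degree one map $M\to S^m$ is
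an isomorphism on $H_m$, so by Dold--Thom the inclusion
$S^m\to\SP^\infty S^m$ lifts up to homotopy to $\SP^\infty M$. By compactness
the lift and the homotopy lie in finite symmetric powers. Since $u$ is pulled
back from the corresponding class for the sphere, the lift serves as $\phi$.

Let $Y=(M^d\times E\Sym_d)/\Sym_d$ be the homotopy quotient, with projection
$q\colon Y\to P$. It has a $d$-fold cover
$\tilde Y=(M^d\times E\Sym_d)/\Sym_{d-1}$, on which the last coordinate of
$M^d$ defines a map $\ev\colon\tilde Y\to M$. The transfer of this cover
satisfies
\begin{equation}\label{transfer}
\tr(\ev^*\mu)=q^*u,
\end{equation}
since both sides pull back to $\sum\mu_i$ on the finite cover
$M^d\times E\Sym_d$. Choose a circle $\ell$ in
$q^{-1}(o,\dots,o)=B\Sym_d$ representing a transposition and put
$Y'=Y\cup_\ell D^2$. Extend $q$ to $q'\colon Y'\to P\vee S^2$ using
$D^2/\partial D^2=S^2$.

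The map $q'$ is an isomorphism on $\pi_1$. It is onto because based loops in
$P$ lift to loops in $M^d$. Killing a transposition in
$\pi_1Y=(\pi_1M)^d\rtimes\Sym_d$ kills $\Sym_d$ and identifies the $d$
commuting copies of $\pi_1M$, so $\pi_1Y'=H_1(M,\Z)$. By Dold--Thom this
injects into $\pi_1(\SP^\infty M)$, hence also into $\pi_1P$.

Now let $Z\to M^d$ be the pull-back of the universal cover of $P$. As $\Sym_d$
is finite, the projection $(Z\times E\Sym_d)/\Sym_d\to Z/\Sym_d$ is an
isomorphism on rational homology. Attaching corresponding 2-cells to both
sides preserves this property, and gives the map of universal covers induced
by $q'$. By Serre's theorem there is therefore a map $\psi\colon S^m\to Y'$
with $[q'\circ\psi]=k[\phi]$ in $\pi_m(P\vee S^2)$, for some $k>0$.

Make $\psi$ transverse to the centre of $D^2$. The preimage of the centre is a
framed link $C$. After a homotopy, $\psi$ is the projection to $D^2$ on
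$C\times D^2$ and sends the closure $V$ of the complement into $Y$. Pulling
back $\tilde Y$ gives a cover $\tilde V\to V$. Over each component of
$\partial V=C\times S^1$ its monodromy is trivial along $C$ and a
transposition around $S^1$. So it extends to a cover $N\to S^m$ branched along
$C$. The composition $\tilde V\to\tilde Y\to M$ sends $\partial\tilde V$ to
$o$, and we extend it by this constant to $h\colon N\to M$.

Since $\ev$ and $q$ are constant over $\ell$, both sides of \eqref{transfer}
are defined in $H^m(Y,\ell;\Q)$. They still agree there because
$H^{m-1}(\ell,\Q)=0$. Evaluated on $\psi_*[V,\partial V]$, the left side gives
$\deg h$ and the right side gives $k$.
\end{proof}

The second step is to sweep out $S^m$ by 2-spheres, none of which is tangent
to the branch locus.

\begin{theorem}\label{braid}
Let $C\subset S^m$ be a framed link, with $m\geq3$. There is a closed
connected oriented manifold $B$ of dimension $m-2$ and a smooth map
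$G\colon B\times S^2\to S^m$ of positive degree whose restriction to every
sphere $\{b\}\times S^2$ is transverse to $C$.
\end{theorem}

For $m=3$ this follows from Alexander's theorem that every link is a closed
braid \cite{alexander2}. In general, we first write down a sweep-out by
transverse \emph{strips}, and then close the strips up into spheres with the
help of an infinite supply of spare spheres. The strips use the rapid circling
familiar from Whitney's work on plane curves \cite{whitney} and from convex
integration. The closing-up is a hands-on version of the group-completion
argument of McDuff and Segal \cite{mcduff-segal}; see \cite{evw,bianchi} for
group completions of spaces of branched covers.

Fix a point $*\in S^m$ outside $C\times\CC$. The \emph{support} of a map to
$S^m$ is the closure of the set where it differs from $*$. We use coordinates
$(s,t)$ on $\R^2$ and regard compactly supported maps of $\R^2$ as maps of
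$S^2$. A continuous family of maps from a surface to $S^m$ is called
\emph{transverse} if, near the preimage of $C$, the derivative along the
surface exists and is jointly continuous, and each map is transverse to $C$.
Such families can be glued along lines whose images miss $C$. A
\emph{deformation} is a homotopy which is itself a transverse family.

A transverse family of spheres parametrised by a closed manifold can be
deformed to a smooth one. To see this, mollify it in $\R^{m+1}$ and project
back to $S^m$. The approximations converge uniformly, as do their derivatives
along the surface near the preimage of $C$. So the projected straight-line
homotopy to a close approximation is a deformation.

\medskip\noindent\emph{The strips.}
Let $D$ be the closed unit ball in $\R^{m-1}$ and fix $x_0\in\partial D$. Take
a smooth map $\gamma\colon D\times\R\to S^m$ of degree one, supported in the
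interior of $D\times[0,1]$. For $x\in D$, let $x(s)$ equal $x$ for $s\leq1$,
move linearly to $x_0$ for $1\leq s\leq2$, and equal $x_0$ for $s\geq2$. Let
$\rho\colon\CC\to[0,1]$ be a smooth cut-off function, equal to $1$ for
$|z|\leq3$ and to $0$ for $|z|\geq4$. For $\zeta\in\CC$ define
$\Phi_\zeta\colon S^m\to S^m$ to be $(c,z)\mapsto(c,z+\rho(z)\zeta)$ on
$C\times\CC$ and the identity elsewhere. On the half-plane $s\geq0$ put
\[
F_x(s,t)=\Phi_\zeta\bigl(\gamma(x(s),t)\bigr),
\qquad \zeta=e^{s+i\lambda t}.
\]
For large $\lambda$ these maps have two properties.
\begin{enumerate}
\item[(A)] Every $F_x$ is transverse to $C$ on the strip $0\leq s\leq1$.
\item[(B)] For $x\in\partial D$ the map $F_x$ is supported in
$[1,2]\times[0,1]$, and $F_{x_0}\equiv *$. The resulting map
$\partial D\times S^2\to S^m$ has degree $\pm1$.
\end{enumerate}
For (A), suppose that $F_x(s,t)\in C$ with $0\leq s\leq 1$. The normal
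coordinate $z$ of $\gamma(x,t)$ then has $|z|\leq|\zeta|<3$. So near this
point the normal coordinate of $F_x$ is $z+\zeta$, whose Jacobian in $(s,t)$
is
\[
\operatorname{Im}\bigl(\bar\zeta\,(\partial_tz+i\lambda\zeta)\bigr)
\geq|\zeta|\,\bigl(\lambda-|\partial_tz|\bigr).
\]
This is positive once $\lambda$ exceeds the maximum of $|\partial_tz|$ on the
compact set where $|z|\leq3$. In (B), the first sentence is immediate. To find
the degree, scale $\zeta$ to zero and note that $(x,s)\mapsto x(s)$ takes
$(\partial D\setminus x_0)\times(1,2)$ diffeomorphically onto the interior
of~$D$.

\medskip\noindent\emph{Extending the strips to the left.}
A \emph{bubble} is a compactly supported transverse map $\R^2\to S^m$. Bubbles
can be shrunk and translated freely. Up to compactly supported deformation
there are only countably many, since the smooth approximations above can be
taken from a countable $C^1$-dense set. Let $W\colon\R^2\to S^m$ consist of
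bubbles supported in disjoint small discs centred at
$(-2,0),(-3,0),\dots$, with every deformation class occurring infinitely
often.

Call $(U,a)$ \emph{admissible} if $U\subset D$ is non-empty and convex,
$0<a<1$, and $F_x$ maps the line $s=a$ into $S^m\setminus C$ for all $x\in U$.
Let $T(U,a)$ be the $\Delta$-complex whose $j$-simplices are the continuous
families, parametrised by the standard $j$-simplex, of pairs $(x,g)$ with
$x\in U$ and $g\colon\R^2\to S^m$, such that
\begin{itemize}
\item $g=F_x$ on $s\geq a$;
\item the family of maps $g$ is transverse on $s<1$;
\item all the maps $g$ agree with $W$ outside some common compact set.
\end{itemize}
As for singular chains, a deformation which is applied to all simplices,
compatibly with faces, gives a chain homotopy.

\begin{lemma*}
If $(U',a')$ and $(U,a)$ are admissible, with $U'\subset U$ and $a'\leq a$,
then the inclusion $T(U',a')\subset T(U,a)$ is an isomorphism on homology.
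\end{lemma*}

\begin{proof}
Since $x$ determines $g$ on $s\geq a$, we may think of $g$ as a map of the
half-plane $s\leq a$ with prescribed edge. Given a transverse vertical strip
$R$ whose left edge matches this and whose right edge misses $C$, write $gR$
for the result of gluing it on. We move the new edge to the required position
by a diffeomorphism of the $s$-axis which is the identity on $s\leq-1$. These
diffeomorphisms form a convex set, so the choice does not matter.

Pick $y\in U'$. At time $r\in[0,1]$, replace $x$ by $(1-r)x+ry$ and glue to
$g$ the strip
\[
(s,t)\mapsto F_{(1-s)x+sy}(a,t),\qquad 0\leq s\leq r,
\]
which misses $C$. This deforms $T(U,a)$ into $T(\{y\},a)$ and keeps the latter
inside itself, so their inclusion is an isomorphism on homology. The same
holds for $(U',a')$. We may therefore assume that $U=U'=\{y\}$.

The inclusion is now $g\mapsto gR$, where $R$ is the restriction of $F_y$ to
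$a'\leq s\leq a$. The mirror image $\bar R$ gives a map in the other
direction, and the two compositions are given by $R\bar R$ and $\bar RR$. So
it is enough to prove that $g\mapsto gQ$ is an isomorphism on homology when
$Q\colon[0,l]\times\R\to S^m$ is a transverse strip, supported in
$0\leq t\leq1$, whose two edges are the same path $\alpha$ in
$S^m\setminus C$.

Let $A(s,t)=\alpha(t)$ be the stationary strip. It misses $C$ and agrees with
$Q$ off the interior of the rectangle $[0,l]\times[-2,1]$. For the moment put
the origin at the centre of this rectangle, and use the norm for which the
rectangle is the unit ball. For $0<r\leq1$, the formula
\[
Q_r(v)=
\begin{cases}
Q(v/r^2) & \text{if } \|v\|\leq r^2,\\
A(r^2v/\|v\|^2) & \text{if } r^2\leq\|v\|\leq r,\\
A(v) & \text{if } r\leq\|v\|
\end{cases}
\]
deforms $Q=Q_1$ without changing its edges. Near the centre $A=*$. So for
small $r$ the strip $Q_r$ is just $A$ with a bubble $w$ inserted in the region
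$t<0$.

Given finitely many chains, choose a square $[-L,L]^2$, with $L\geq2$, outside
which all their maps agree with $W$. Choose a bubble of $W$ which lies outside
the square and is equivalent to $w$. For each of the chains $\xi$, let $\xi'$
be the result of erasing this bubble, that is, replacing it by $*$. Erasing
commutes with $\partial$ and with gluing on $Q$. If $\xi$ is a cycle then
\begin{equation}\label{slide}
[\xi'Q]=[\xi].
\end{equation}
Indeed, deform $Q$ to $Q_r$, and slide $w$ down the strip, leftwards
underneath the square, and up into the vacant place. All the maps equal $*$
along this route. Then deform $w$ to the erased bubble and shrink the width of
$A$ to zero.

Equation \eqref{slide} shows that gluing on $Q$ is surjective on homology. It
also gives injectivity. If $\xi$ is a cycle with $\xi Q=\partial\eta$, choose
the square for both $\xi$ and $\eta$. Then $\xi'Q=\partial\eta'$, and so
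$[\xi]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{braid}]
By (A), each $F_x$ sends only finitely many points of the strip
$0\leq s\leq1$ to $C$. Some line $s=a$ avoids them, and the same line works
for all nearby $x$. So there are finitely many admissible pairs $(U_i,a_i)$
whose sets $U_i$ form an open cover of $D$. Say $x_0\in U_1$.

Put $T_i=T(U_i,a_i)$ and $T=\bigcup T_i$. For a set $I$ of indices, the
intersection $T_I=\bigcap_{i\in I}T_i$ is empty if $\bigcap_{i\in I}U_i$ is
empty, and otherwise equals $T(\bigcap_{i\in I}U_i,\min_{i\in I}a_i)$. By the
Lemma, the groups $H_j(T_I)$ form a local system on the nerve of the cover
$\{U_i\}$. As the $U_i$ are convex, the nerve is homotopy equivalent to $D$
and so is contractible. The Mayer--Vietoris spectral sequence
\cite[\S VII.4]{brown}, which converges to $H_*(T)$, has as its second page
the homology of the nerve with these coefficients. This page is thus a single
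column, and $H_*(T_1)\to H_*(T)$ is an isomorphism. By the Lemma again, the
inclusion of $T_0=T(\{x_0\},a_1)$ in $T$ is an isomorphism on homology.

For $x\in\partial D$, let $g_x$ equal $W$ on $s\leq0$ and $F_x$ on $s\geq0$.
By (B), a fine triangulation of $\partial D$ makes the pairs $(x,g_x)$ into an
$(m-2)$-cycle $\xi$ in $T$. We have just shown that $\xi$ is homologous to a
cycle $\xi_0$ in $T_0$. The homology takes place in a finite subcomplex
$K\subset T$. All but finitely many bubbles of $W$ lie outside a square beyond
which every map in $K$ agrees with $W$. Erasing these bubbles gives a
continuous map
\[
K\times S^2\to S^m.
\]
It has degree $\pm1$ on $\xi\times[S^2]$. Indeed, the half-plane $s\geq0$
contributes $\pm1$ by (B), whilst on $s\leq0$ the map is independent of $x$,
so factors through a surface and contributes nothing. Hence the degree on
$\xi_0\times[S^2]$ is also $\pm1$.

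Over $K\cap T_0$ the family is transverse on the whole of $S^2$, because
$F_{x_0}\equiv*$. By Thom's theorem, a positive multiple of $[\xi_0]$ is
represented by a map $B\to K\cap T_0$ from a closed oriented manifold. Pull
the family back to $B$ and smooth it. Finally, keep one component of $B$ on
which the degree is non-zero, oriented so that the degree is positive.
\end{proof}

It remains to pull the branched cover back to $B\times S^2$. The symplectic
form on the result is Thurston's \cite{thurston}, with the usual correction
along the ramification locus (compare \cite{gompf}).

\begin{proof}[Proof of Theorem~\ref{domination}]
We may assume that $M$ is connected, and argue by induction on its dimension
$m=2n$. Oriented surfaces are symplectic, so let $m\geq4$. Take
$p\colon N\to S^m$ and $h\colon N\to M$ from Theorem~\ref{cover}, and apply
Theorem~\ref{braid} to the branch locus to get $G\colon B\times S^2\to S^m$.
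By induction $B$ receives a map of positive degree from a closed symplectic
manifold. Making this map smooth and composing with it, we may assume that $B$
itself has a symplectic form $\omega_B$ inducing its orientation. Put
\[
S=\bigl\{(b,v,y)\in B\times S^2\times N : G(b,v)=p(y)\bigr\}.
\]
Each map $G(b,\cdot)$ is transverse to $C$, and hence to $p$. So $S$ is a
closed manifold and the projection $\pi\colon S\to B$ is a submersion. Its
fibres are branched covers of $S^2$; this orients them, and so orients $S$. If
$p(y)\notin C$ is a regular value of $G$, then the points of $S$ over $y$
correspond, with signs, to the points of $G^{-1}(p(y))$. Thus $S\to N$ sends
$[S]$ to $(\deg G)[N]$, and the composition $S\to N\to M$ has degree
$\deg G\cdot\deg h>0$.

Let $\sigma$ be the pull-back to $S$ of the area form of $S^2$. It is positive
on the fibres of $\pi$ except along the ramification locus $\Lambda\subset S$,
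where its restriction to the fibres vanishes. Near $\Lambda$, the normal
coordinate $z=z_1+iz_2$ of $N$ is a local coordinate on each fibre, since
$z^2$ is a local coordinate on $\{b\}\times S^2$. Choose a 1-form $\beta$ on
$S$ which equals $\pm z_1\,dz_2$ near each component of $\Lambda$, with the
sign that makes $d\beta$ positive on the fibres there. By compactness, for
small $\epsilon>0$ the closed form $\tau=\sigma+\epsilon\,d\beta$ is
positive on the fibres everywhere. The closed form
$\omega=\tau+\kappa\,\pi^*\omega_B$ satisfies
\[
\omega^n=n\kappa^{n-1}\,\tau\wedge\pi^*\omega_B^{n-1}+O(\kappa^{n-2})
\]
as $\kappa\to\infty$, and the leading term is a positive volume form. So for
large $\kappa$ the form $\omega$ is symplectic and induces the given
orientation of $S$.
\end{proof}

The argument proves slightly more than Theorem~\ref{domination}. Neither
Theorem~\ref{cover} nor Theorem~\ref{braid} needs $m$ to be even. The same
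induction therefore shows that every closed oriented manifold of dimension at
least~3 is dominated by an iterated surface bundle over a circle or a surface
(allowing disconnected fibres). In dimension~3 this is due to Sakuma
\cite{sakuma}. The bundles cannot in general be trivial, since Kotschick and
L\"oh \cite{kotschick-loeh} have shown that negatively curved manifolds are
not dominated by products.

\subsubsection*{Acknowledgements}
The idea of looking for surface bundles came from the work of Galatius and
Randal-Williams \cite{grw} on the stable homology of moduli spaces of surfaces
mapping to a fixed space. Cutting a family of surfaces along locally chosen
lines is also a technique of that subject. None of their results is used here.

\end{document}
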